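\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}
\usepackage[a4paper, total={6in, 9.5in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator\tr{tr}
\DeclareMathOperator\im{im}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Spin{Spin}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\w{\wedge}
\def\ph{\varphi}
\def\hk{\mathbin{\lrcorner}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Parallel forms and the Poisson equation:\\ a short proof of the $dd^\phi$ Hodge decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pacini and Raffero proved Hodge decomposition theorems for the Harvey-Lawson operator $dd^\phi$ on compact torsion-free $G_2$ 7-manifolds and Calabi-Yau 6-manifolds. We deduce both theorems from one first-order identity, valid for every parallel form, and from the solvability of the Poisson equation for functions. The proof needs neither the decomposition of $d$ into types nor any elliptic theory for forms.

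The same argument applies to every non-zero parallel form whose stabilizer acts irreducibly on the tangent space. In particular it covers the K\"ahler and $\Spin(7)$ cases.
\end{abstract}

\section{Introduction}

Our aim is to give an elementary proof of the Hodge decomposition theorems found by Pacini and Raffero \cite{PR} for the operator $dd^\phi f=d(\nabla f\hk\phi)$ of Harvey and Lawson \cite{HL}.

The model is the $\partial\bar\partial$ lemma for real $(1,1)$ forms, which can be proved by taking a trace and solving a scalar equation. Theorem \ref{thm:main} does this for a large class of parallel forms, without reference to any particular holonomy group. The main results of \cite{PR} are special cases: they appear below as Theorems \ref{thm:G2}, \ref{thm:SU3} and Corollaries \ref{cor:G2}, \ref{cor:SU3}.

\paragraph{Hodge decompositions.}
On a compact torsion-free $G_2$ manifold $(M,\ph)$, let $K$ be the space of closed forms $\alpha\in\Lambda^3_1(M)\oplus\Lambda^3_{27}(M)$ with $\pi^2_{14}d^*\alpha=0$. By \cite[Thm.~5.12]{PR},
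\[
K=\im(dd^\ph)\oplus\cH^3_1\oplus\cH^3_{27},
\]
where $\cH^k_q$ denotes the harmonic forms of type $\Lambda^k_q$. On a compact Calabi-Yau 6-manifold, \cite[Thm.~6.13]{PR} gives the same statement with $\Omega^+$, $\Lambda^3_{12}$, $\pi^2_8$ in place of $\ph$, $\Lambda^3_{27}$, $\pi^2_{14}$.

\paragraph{The known proofs.}
The argument in \cite{PR} has two parts, carried out separately for each group. The algebraic part splits $d$ into its components between irreducible bundles and extracts second-order identities from $d^2=0$. For $G_2$ these formulae are due to Bryant and Harvey \cite{Bryant}; for $\SU(3)$ they are derived in \cite{PR}. The analytic part proves that two principal symbols are injective, then applies closed range and regularity theorems in Sobolev spaces. A variant, outlined in \cite[Rem.~5.19]{PR}, replaces this part by the theory of a fourth-order elliptic operator. Dwivedi and Singhal \cite{DS} have since proved the $\Spin(7)$ analogue, again after decomposing $d$.

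\paragraph{Summary of the proof.}
For any parallel form $\phi$ and any vector field $X$,
\[
d(X\hk\phi)=d^*(X^\flat\w\phi)+(\dv X)\,\phi+(\text{an infinitesimal rotation of }\phi).
\]
This is Lemma \ref{l:formula}, and we use it twice. When $X$ is a gradient the last term vanishes, and we read off that $dd^\phi f\in K$. Next, given $\alpha\in K$, the Poisson equation provides $f$ and a constant $a$ such that $\gamma=\alpha-dd^\phi f-a\phi$ is pointwise orthogonal to $\phi$. The definition of $K$ says that $d^*\gamma=X\hk\phi$ for some $X$, and it makes $\gamma$ orthogonal to all three terms on the right. Hence $d^*\gamma=0$, so $\gamma$ is harmonic.

\paragraph{Conclusions.}
The decompositions do not depend on identities special to $G_2$ or $\SU(3)$. These groups enter only when we match our space $K$ with that of \cite{PR}, which is mostly a count of dimensions. The proof also produces the potential $f$ as the solution of an explicit scalar equation.

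\bigskip

We close with the origins of the ingredients. Normalizing the trace by a Poisson equation is a standard device in K\"ahler geometry. In the $G_2$ case it appears in \cite[Prop.~5.16]{PR}, for forms whose $\Lambda^3_{27}$ component is assumed to lie in the image of Bryant's operator $d^7_{27}$. For $G_2$ and $\SU(3)$, Lemma \ref{l:features} and the harmonicity of elements of $K$ orthogonal to $\phi$ are both proved in \cite{PR}, by means of the decomposition of $d$. The formula $dd^\phi f=\nabla^2f\cdot\phi$ is due to Harvey and Lawson. Lemma \ref{l:formula} is an elementary relative of the generalized K\"ahler identities for parallel forms, cf.~Verbitsky \cite{Verbitsky}. Our contribution is the observation that this lemma replaces the whole decomposition of $d$ and that the Poisson equation replaces the remaining analysis. To our knowledge Theorem \ref{thm:main} is new in the generality given here. No result of \cite{PR} or \cite{DS} is used in the proofs.

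\section{The $dd^\phi$ operator of a parallel form}\label{s:general}

This section contains the proof of the general decomposition theorem.

Manifolds are connected, oriented and without boundary. Functions and forms are smooth and real. We set $\Delta=dd^*+d^*d$, so $\Delta f=-\dv\nabla f$ on functions. On a compact manifold, integration by parts shows that a form is harmonic if and only if it is closed and coclosed, and that harmonic forms are $L^2$-orthogonal to exact forms. We need one existence result, see \cite[Ch.~4]{Aubin}:
\begin{itemize}
\item[(P)] If $M$ is a compact Riemannian manifold and $u$ is a function with $\int_Mu=0$, then $u=\Delta f$ for some function $f$.
\end{itemize}

\subsection{Linear algebra}

Let $V$ be a Euclidean vector space of dimension $n$, with orthonormal basis $e_i$ and dual basis $e^i$. An endomorphism $A$ acts on forms by
\[
A\cdot\alpha\coloneqq\sum_i e^i\w(Ae_i\hk\alpha).
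\]
This is the derivation which sends a 1-form $\theta$ to $\theta\circ A$. We have
\begin{gather}
\la A\cdot\alpha,\beta\ra=\sum_i\la Ae_i\hk\alpha,\,e_i\hk\beta\ra=\la\alpha,A^t\cdot\beta\ra,\label{e:adjoint}\\
A\cdot(B\cdot\alpha)-B\cdot(A\cdot\alpha)=(BA-AB)\cdot\alpha.\label{e:bracket}
\end{gather}
The first line holds because $e^i\w$ is adjoint to $e_i\hk$. The second holds because both sides are derivations and they agree on 1-forms.

\begin{definition}
A $k$-form $\phi$ on $V$ is \emph{isotropic} if there is a constant $c>0$ such that
\[
\la v\hk\phi,\,w\hk\phi\ra=c\,\la v,w\ra\qquad\text{for all }v,w\in V.
\]
For such $\phi$ we define subspaces of $\Lambda^kV^*$ by
\[
T\coloneqq\{B\cdot\phi: B^t=-B\},\qquad E\coloneqq T^\perp,\qquad E_0\coloneqq E\cap\phi^\perp.
\]
\end{definition}

\begin{lem}\label{l:sym}
Let $\phi$ be isotropic and $H$ be a symmetric endomorphism. Then $\la H\cdot\phi,\phi\ra=c\tr H$ and $H\cdot\phi\in E$. In particular $\phi=\frac1k\,\mathrm{Id}\cdot\phi\in E$.
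\end{lem}

\begin{proof}
By \eqref{e:adjoint}, $\la A\cdot\phi,\phi\ra=c\tr A$ for every endomorphism $A$. If $B$ is skew-symmetric, \eqref{e:adjoint} and \eqref{e:bracket} then give
\[
2\la H\cdot\phi,B\cdot\phi\ra=\la H\cdot(B\cdot\phi)-B\cdot(H\cdot\phi),\phi\ra=c\tr(BH-HB)=0.\qedhere
\]
\end{proof}

The next lemma serves only to recognize $E$ in examples.

\begin{lem}\label{l:irreducible}
Let $\phi\neq0$ be a $k$-form, $k\geq1$, and let $G$ be the identity component of its stabilizer in $\SO(V)$. Assume $G$ acts irreducibly on $V$. Then:
\begin{enumerate}
\item $\phi$ is isotropic, with $c=k|\phi|^2/n$;
\item $V\hk\phi$ is a $G$-submodule of $\Lambda^{k-1}V^*$ of dimension $n$;
\item $T$ is a $G$-submodule of $\phi^\perp$ of dimension $\binom n2-\dim G$.
\end{enumerate}
\end{lem}

\begin{proof}
The symmetric bilinear form $\la v\hk\phi,w\hk\phi\ra$ is $G$-invariant, so it has a single eigenvalue. Its trace is $k|\phi|^2$. This proves 1, and 2 follows. The map $B\mapsto B\cdot\phi$ on $\mathfrak{so}(V)$ is $G$-equivariant, its kernel is the Lie algebra of $G$, and its image is orthogonal to $\phi$ by \eqref{e:adjoint}. This proves 3.
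\end{proof}

\subsection{A formula for $d$}

Let $(M,g)$ be a Riemannian manifold and $\phi$ be a parallel $k$-form. In a local orthonormal frame,
\[
d=\sum_ie^i\w\nabla_{e_i},\qquad d^*=-\sum_ie_i\hk\nabla_{e_i}.
\]
Thus $\phi$ is closed and coclosed and, for any function $u$,
\begin{equation}\label{e:dstar}
d^*(u\phi)=-\nabla u\hk\phi.
\end{equation}

\begin{lem}\label{l:formula}
Let $X$ be a vector field and let $A$ be the endomorphism $v\mapsto\nabla_vX$. Then $d(X\hk\phi)=A\cdot\phi$, and
\begin{equation}\label{e:formula}
d(X\hk\phi)=d^*(X^\flat\w\phi)+(\dv X)\,\phi+(A-A^t)\cdot\phi.
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla\phi=0$,
\begin{align*}
d(X\hk\phi)&=\sum_ie^i\w(Ae_i\hk\phi)=A\cdot\phi,\\
d^*(X^\flat\w\phi)&=-\sum_ie_i\hk\big((Ae_i)^\flat\w\phi\big)
=-(\tr A)\,\phi+\sum_i(Ae_i)^\flat\w(e_i\hk\phi)\\
&=-(\dv X)\,\phi+A^t\cdot\phi.
\end{align*}
Now subtract.
\end{proof}

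\subsection{The global $dd^\phi$ lemma}

Assume from now on that the parallel form $\phi$ is isotropic at one point. It is then isotropic everywhere, with the same constant $c$, and $T$, $E$, $E_0$ define subbundles of $\Lambda^kT^*M$. We write $\Gamma(E)$ for the space of sections of $E$.

\begin{lem}\label{l:features}
For any function $f$, the exact form $dd^\phi f=d(\nabla f\hk\phi)$ satisfies:
\begin{enumerate}
\item $dd^\phi f\in\Gamma(E)$;
\item $\la dd^\phi f,\phi\ra=-c\,\Delta f$;
\item $d^*dd^\phi f=\nabla(\Delta f)\hk\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $X=\nabla f$ in Lemma \ref{l:formula}. Then $A$ is the Hessian of $f$, which is symmetric with trace $-\Delta f$. So 1 and 2 follow from Lemma \ref{l:sym}. Formula \eqref{e:formula} reads
\[
dd^\phi f=d^*(df\w\phi)-(\Delta f)\,\phi.
\]
Applying $d^*$ and using \eqref{e:dstar} gives 3.
\end{proof}

\begin{definition}
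Let $\cH_0$ be the space of harmonic sections of $E_0$, and set
\[
K_\phi\coloneqq\{\alpha\in\Gamma(E):\ d\alpha=0,\ \ d^*\alpha=X\hk\phi\text{ for some vector field }X\}.
\]
\end{definition}

Since $v\mapsto v\hk\phi$ is an injective bundle map, the last condition just says that $d^*\alpha$ takes values in the subbundle $TM\hk\phi$.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a compact Riemannian manifold and $\phi$ be a parallel isotropic form. Then
\[
K_\phi=\im(dd^\phi)\oplus\R\phi\oplus\cH_0,
\]
and the three summands are mutually $L^2$-orthogonal.
\end{thm}

\begin{proof}
There are three steps.
\begin{enumerate}[1.]
\item The first summand lies in $K_\phi$ by Lemma \ref{l:features}. The other two lie in $K_\phi$ because they consist of closed and coclosed sections of $E$. Exact forms are orthogonal to harmonic forms, and sections of $E_0$ are pointwise orthogonal to $\phi$. It remains to show that the summands span $K_\phi$.

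\item Let $\alpha\in K_\phi$. Choose the constant $a$ so that $\int_M\la\alpha-a\phi,\phi\ra=0$. By (P) there is a function $f$ with
\begin{equation}\label{e:poisson}
-c\,\Delta f=\la\alpha-a\phi,\phi\ra.
\end{equation}
Set $\gamma\coloneqq\alpha-a\phi-dd^\phi f$. Then $\gamma\in K_\phi$ by Step 1, and $\la\gamma,\phi\ra=0$ at every point by Lemma \ref{l:features}.

\item Write $d^*\gamma=X\hk\phi$. By \eqref{e:formula} and integration by parts,
\begin{align*}
\int_M|d^*\gamma|^2&=\int_M\la\gamma,d(X\hk\phi)\ra\\
&=\int_M\la d\gamma,X^\flat\w\phi\ra+\int_M(\dv X)\la\gamma,\phi\ra+\int_M\la\gamma,(A-A^t)\cdot\phi\ra.
\end{align*}
The three integrands vanish because, respectively, $d\gamma=0$, $\la\gamma,\phi\ra=0$ and $\gamma\in\Gamma(E)$. So $\gamma$ is closed and coclosed, and $\alpha=dd^\phi f+a\phi+\gamma$ with $\gamma\in\cH_0$.\qedhere
\end{enumerate}
\end{proof}

\begin{cor}[Global $dd^\phi$ lemma]\label{cor:lemma}
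In the setting of Theorem \ref{thm:main}, every exact $\alpha\in K_\phi$ is of the form $dd^\phi f$, where $f$ solves $-c\,\Delta f=\la\alpha,\phi\ra$.
\end{cor}

\begin{proof}
The form $\alpha-dd^\phi f=a\phi+\gamma$ is both exact and harmonic, so it vanishes. Then $a=0$, and \eqref{e:poisson} is the stated equation.
\end{proof}

\begin{remark}\label{r:harmonic}
By \eqref{e:dstar}, a form $u\phi$ is harmonic exactly when $u$ is constant. More generally, a harmonic section of $E$ belongs to $K_\phi$ and is orthogonal to $\im(dd^\phi)$. So $\R\phi\oplus\cH_0$ is the space of all harmonic sections of $E$.
\end{remark}

\subsection{Cohomology}

Following \cite{PR}, set $H^\phi(M)\coloneqq K_\phi/\im(dd^\phi)$. Theorem \ref{thm:main} and Corollary \ref{cor:lemma} immediately give the following.

\begin{cor}\label{cor:cohomology}
In the setting of Theorem \ref{thm:main}, the natural map $H^\phi(M)\to H^k(M;\R)$ is injective. Its image consists of the classes of the forms in $\R\phi\oplus\cH_0$.
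\end{cor}

\section{K\"ahler manifolds}

We begin the applications with the classical case. Let $(M,g,J)$ be a compact K\"ahler manifold and $\omega=g(J\cdot,\cdot)$, so that $dd^\omega=2i\partial\bar\partial$.

Since $v\hk\omega=(Jv)^\flat$, the form $\omega$ is isotropic with $c=1$, and the condition on $d^*\alpha$ in the definition of $K_\omega$ is empty. For $B$ skew-symmetric, $B\cdot\omega=g((JB-BJ)\cdot,\cdot)$. The endomorphism $JB-BJ$ is skew-symmetric and anticommutes with $J$, and every $C$ with these properties arises from $B=-\frac12JC$. So $T$ consists of the $J$-anti-invariant 2-forms and $E=\Lambda^{1,1}_\R$. Theorem \ref{thm:main} and Remark \ref{r:harmonic} now give
\[
\Lambda^{1,1}_\R(M)\cap\ker(d)=\im(dd^\omega)\oplus\cH^{1,1}_\R,
\]
which is \cite[Thm.~4.6]{PR}.

\section{Torsion-free $G_2$ 7-manifolds}

\subsection{Linear algebra}

We recall the standard facts, see \cite{Bryant,Joyce}. The stabilizer of the 3-form $\ph$ is the 14-dimensional connected group $G_2\subset\SO(7)$, which acts irreducibly on $V=\R^7$. There are orthogonal decompositions into irreducible modules, indexed by dimension,
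\[
\Lambda^2V^*=\Lambda^2_7\oplus\Lambda^2_{14},\qquad
\Lambda^3V^*=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27},\qquad\Lambda^3_1=\R\ph.
\]
A $G_2$-structure is torsion-free exactly when $\ph$ is parallel.

\begin{lem}\label{l:G2}
The form $\ph$ is isotropic, $V\hk\ph=\Lambda^2_7$ and $E=\Lambda^3_1\oplus\Lambda^3_{27}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{l:irreducible}. The modules $V\hk\ph$ and $T$ have dimensions $7$ and $21-14=7$. The only 7-dimensional submodules of $\Lambda^2V^*$ and $\Lambda^3V^*$ are $\Lambda^2_7$ and $\Lambda^3_7$.
\end{proof}

\subsection{The global $dd^\ph$ lemma}

\begin{thm}[{\cite[Thm.~5.12]{PR}}]\label{thm:G2}
Let $(M,\ph)$ be a compact torsion-free $G_2$ 7-manifold and set
\[
K\coloneqq\big(\Lambda^3_1(M)\oplus\Lambda^3_{27}(M)\big)\cap\ker(d)\cap\ker(\pi^2_{14}d^*).
\]
Then $K=\im(dd^\ph)\oplus\cH^3_1\oplus\cH^3_{27}$, and the sum is $L^2$-orthogonal.
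\end{thm}

\begin{proof}
By Lemma \ref{l:G2}, $K=K_\ph$ and $\cH_0=\cH^3_{27}$. By Remark \ref{r:harmonic}, $\cH^3_1=\R\ph$. Apply Theorem \ref{thm:main}.
\end{proof}

Here $c=3$, so Corollaries \ref{cor:lemma} and \ref{cor:cohomology} take the following form.

\begin{cor}\label{cor:G2}
Every exact $\alpha\in K$ equals $dd^\ph f$, where $\Delta f=-\frac13\la\alpha,\ph\ra$. The space $H^\ph(M)\simeq\cH^3_1\oplus\cH^3_{27}$ injects into $H^3(M;\R)$.
\end{cor}

\begin{remark}
The same count applies to $\psi=\star\ph$. It gives $V\hk\psi=\Lambda^3_7$ and $E=\Lambda^4_1\oplus\Lambda^4_{27}$, and thus the decomposition for $dd^\psi$ described in \cite[Sect.~5.7]{PR}.
\end{remark}

\section{Calabi-Yau 6-manifolds}

Let $(N,h,J,\omega,\Omega^++i\Omega^-)$ be a Calabi-Yau 6-manifold. The forms $\omega$ and $\Omega^\pm$ are parallel, and $|\Omega^+|^2=4$.

\subsection{Linear algebra}

The stabilizer of $\Omega^+$ in $\mathrm{GL}(6,\R)$ has identity component $\mathrm{SL}(3,\mathbb C)$, see \cite{Hitchin}. The group $G$ of Lemma \ref{l:irreducible} is therefore $\SU(3)$, which acts irreducibly on $V=\R^6$. The orthogonal decompositions into irreducible modules are, see e.g.~\cite{BV},
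\[
\Lambda^2V^*=\R\omega\oplus\Lambda^2_6\oplus\Lambda^2_8,\qquad
\Lambda^3V^*=\R\Omega^+\oplus\R\Omega^-\oplus\Lambda^3_6\oplus\Lambda^3_{12},
\]
where $\Lambda^3_6=V^*\w\omega$. We write $\Lambda^3_1\coloneqq\R\Omega^+$.

\begin{lem}\label{l:SU3}
The form $\Omega^+$ is isotropic, $V\hk\Omega^+=\Lambda^2_6$ and $E=\Lambda^3_1\oplus\Lambda^3_{12}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{l:irreducible}. The only 6-dimensional submodule of $\Lambda^2V^*$ is $\Lambda^2_6$. The module $T$ has dimension $15-8=7$, and the only submodule of $(\Omega^+)^\perp$ of this dimension is $\R\Omega^-\oplus\Lambda^3_6$.
\end{proof}

\subsection{The global $dd^{\Omega^+}$ lemma}

\begin{thm}[{\cite[Thm.~6.13]{PR}}]\label{thm:SU3}
Let $N$ be a compact Calabi-Yau 6-manifold and set
\[
K\coloneqq\big(\Lambda^3_1(N)\oplus\Lambda^3_{12}(N)\big)\cap\ker(d)\cap\ker(\pi^2_8d^*).
\]
Then $K=\im(dd^{\Omega^+})\oplus\cH^3_1\oplus\cH^3_{12}$, and the sum is $L^2$-orthogonal.
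\end{thm}

\begin{proof}
Let $\alpha\in\Gamma(E)$. For every function $u$ we have $du\w\omega\in\Lambda^3_6(N)$, so by Lemma \ref{l:SU3}
\[
\int_Nu\,\la d^*\alpha,\omega\ra=\int_N\la\alpha,du\w\omega\ra=0.
\]
Thus $d^*\alpha$ has no component along $\omega$, and $\pi^2_8d^*\alpha=0$ if and only if $d^*\alpha\in\Lambda^2_6(N)$. By Lemma \ref{l:SU3} again, $K=K_{\Omega^+}$ and $\cH_0=\cH^3_{12}$. By Remark \ref{r:harmonic}, $\cH^3_1=\R\Omega^+$. Apply Theorem \ref{thm:main}.
\end{proof}

In this case $c=2$, and Corollaries \ref{cor:lemma} and \ref{cor:cohomology} give the following.

\begin{cor}\label{cor:SU3}
Every exact $\alpha\in K$ equals $dd^{\Omega^+}f$, where $\Delta f=-\frac12\la\alpha,\Omega^+\ra$. The space $H^{\Omega^+}(N)\simeq\cH^3_1\oplus\cH^3_{12}$ injects into $H^3(N;\R)$.
\end{cor}

\section{Other parallel forms}

By Lemma \ref{l:irreducible}, Theorem \ref{thm:main} also applies to the real part of the parallel holomorphic volume form in any complex dimension $m\geq2$, to the fundamental 4-form of a quaternionic K\"ahler manifold, and to the Cayley form $\Phi$ of a torsion-free $\Spin(7)$-structure. We spell out the last case.

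Recall from \cite{Joyce} that $\Lambda^4V^*=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27}\oplus\Lambda^4_{35}$. The first three summands are self-dual. The last is anti-self-dual and is isomorphic to the module of trace-free symmetric endomorphisms. Since $\dim T=28-21=7$, we have $T=\Lambda^4_7$. Hence $F\coloneqq\Lambda^4_1\oplus\Lambda^4_{35}$ is contained in $E$. By Schur's lemma $F$ contains $H\cdot\Phi$ for every symmetric $H$, so $\im(dd^\Phi)\subseteq\Gamma(F)$.

Let $\alpha=u\Phi+\gamma$ be closed, with $\gamma\in\Lambda^4_{35}(M)$. Then $\star(\alpha-2u\Phi)=-\alpha$ is closed, so $d^*\alpha=-2\nabla u\hk\Phi$ by \eqref{e:dstar}. Every closed section of $F$ thus lies in $K_\Phi$. For $M$ compact, intersecting the decomposition of Theorem \ref{thm:main} with $\Gamma(F)$ gives
\[
\big(\Lambda^4_1(M)\oplus\Lambda^4_{35}(M)\big)\cap\ker(d)=\im(dd^\Phi)\oplus\cH^4_1\oplus\cH^4_{35}.
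\]
This recovers the Hodge decomposition and the $dd^\Phi$ lemma of \cite{DS}.

\end{document}
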